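\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\conv}{conv}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{Which face sizes does a point set admit?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $2$-connected plane graph is a $k$-angulation if each of its internal faces has $k$ sides.
Payne, Schmidt and Wood conjectured that $n\geq k$ points in general position admit a straight-line $k$-angulation whenever Euler's formula allows one, and they proved this for $n\geq 2k^2$.
We prove the conjecture in full.
More generally, for every set of $n$ points in general position we determine all lists of face sizes that occur in $2$-connected plane straight-line graphs spanning the set.
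A graph with any feasible list can be constructed in $O(n\log n)$ time.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\geq 3$ points in the plane that is in \emph{general position}, meaning that no line contains three of them.
We say that $P$ \emph{admits} a plane graph $G$ if $G$ can be drawn with vertex set $P$ and non-crossing straight edges, keeping its facial cycles and its outer face.
A \emph{$k$-angulation}, where $k\geq 3$, is a $2$-connected plane graph whose internal faces all have $k$ sides.
Its outer face may have any number of sides and need not be drawn as a convex polygon.

Whether $P$ admits a $k$-angulation depends on its \emph{interior points}, which are the points of $P$ that are not vertices of $\conv(P)$.
Payne, Schmidt and Wood~\cite{PSW} derived from Euler's formula a lower bound on the number of interior points that are needed.
They proved that this many suffice when $n\geq 2k^2$, and conjectured that they suffice for all $n\geq k$, remarking that their approach confirms this for $k\leq 6$.
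We prove their conjecture.

\begin{theorem}\label{thm:kang}
Let $n\geq k\geq 3$, and let $j\in\{0,\dots,k-3\}$ be the residue of $k-n$ modulo $k-2$.
Then the sets of $n$ points in general position that admit a $k$-angulation are exactly those with at least $j$ interior points.
\end{theorem}

In fact the number of faces can be prescribed as well, and so can the \emph{size} (number of sides) of each individual face.
Our main result is the following characterisation.

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n\geq 3$ points in general position, $i$ of which are interior points.
Let $f\geq 1$ and $k_1,\dots,k_f\geq 3$ be integers.
Then $P$ admits a $2$-connected plane graph with exactly $f$ internal faces, of sizes $k_1,\dots,k_f$, if and only if
\begin{equation}\label{eq:cond}
\max_{1\leq \ell\leq f} k_\ell\leq n
\qquad\text{and}\qquad
n-2\;\leq\;\sum_{\ell=1}^{f}(k_\ell-2)\;\leq\; n-2+i. \tag{$*$}
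\end{equation}
The outer cycle of such a graph is the boundary of $\conv(P)$ if and only if the sum equals $n-2+i$.
\end{theorem}

Taking all the sizes equal gives the next statement.

\begin{corollary}\label{cor:equal}
Let $P$ be a set of $n\geq k\geq 3$ points in general position, $i$ of which are interior points.
Then $P$ admits a $k$-angulation with $f$ internal faces if and only if $n-2\leq f(k-2)\leq n-2+i$.
It admits a $k$-angulation whose outer cycle is the boundary of $\conv(P)$ if and only if $k-2$ divides $n-2+i$.
\end{corollary}

Theorem~\ref{thm:kang} follows, since $n-2+j$ is the least multiple of $k-2$ that is at least $n-2$.

Some other cases of Theorem~\ref{thm:main} were known.
When the sum in~\eqref{eq:cond} equals $n-2$ the graph is outerplanar, and Gritzmann, Mohar, Pach and Pollack~\cite{GMPP} proved that every outerplanar graph on $n$ vertices can be drawn on $P$.
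At the other end of the range, the last assertion of Corollary~\ref{cor:equal} is classical for $k=3$ and is due to Bose and Toussaint~\cite{BT95,BT97} for $k=4$.
For general $k$, their results on $k$-angulations of $\conv(P)$ allow up to $k-3$ points to be added to $P$.
The abstract of a seminar by Bose~\cite{BoseTalk} announces characterisations for various values of $k$ without stating them; we know of no written account.

Prescribed polygon sizes have also been studied by Diwan and Roy~\cite{DiwanRoy}, who characterised the point sets, possibly with collinear points, that can be partitioned into polygons of given sizes.
Their polygons are pairwise disjoint, whereas ours have to fit together as the faces of one graph.

\section{Preliminaries}

In this section and the next, $P$ is a fixed set of $n\geq 3$ points in general position.
For $Q\subseteq P$ with $|Q|\geq 3$, let $H(Q)$ be the cycle that bounds $\conv(Q)$, let $i(Q)$ be the number of interior points of $Q$, and let
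\[
\tau(Q):=|Q|-2+i(Q).
\]
This is the number of triangles in a triangulation of $\conv(Q)$ with vertex set $Q$.
We use the standard fact that a plane graph is $2$-connected if and only if each of its faces is bounded by a cycle (see~\cite{Thomassen}).

The necessity of~\eqref{eq:cond} comes from the count that is used for equal sizes in~\cite{PSW}.

\begin{proposition}\label{prop:necessary}
If $P$ admits a $2$-connected plane graph whose internal faces have sizes $k_1,\dots,k_f$, then \eqref{eq:cond} holds.
The outer cycle is $H(P)$ if and only if $\sum_{\ell=1}^f(k_\ell-2)=\tau(P)$.
\end{proposition}

\begin{proof}
Each face is bounded by a cycle, so it has size at most $n$.
Let $k_0$ be the size of the outer face.
By Euler's formula there are $n+f-1$ edges, so $k_0+\dots+k_f=2(n+f-1)$.
Equivalently,
\[
\sum_{\ell=1}^f(k_\ell-2)=n-2+(n-k_0).
\]
The outer cycle passes through all vertices of $H(P)$, so $0\leq n-k_0\leq i(P)$.
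The upper bound is attained exactly when the outer cycle has no further vertices, and the only non-crossing cycle on the vertex set of $H(P)$ is $H(P)$ itself.
\end{proof}

For the converse it is convenient to work with regions.
A \emph{cell} is the closure of the inside or of the outside of a simple polygon with vertices in $P$, provided that this region has no point of $P$ in its interior.
The vertices and edges of the cell are those of the polygon.
For any region $R$ we write $V(R):=P\cap R$.
If $R$ is a cell then, by general position, $V(R)$ is its vertex set, and we call $|V(R)|$ its \emph{size}.
Two regions \emph{overlap} if their interiors meet.
A family of regions \emph{tiles} its union if no two of them overlap.

\begin{proposition}\label{prop:tiling}
Suppose that cells $R_0,\dots,R_f$ tile the plane and that $R_0$ is unbounded.
Then their edges form a $2$-connected plane straight-line graph with vertex set $P$, whose internal faces are the interiors of $R_1,\dots,R_f$.
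\end{proposition}

\begin{proof}
Every point of $P$ lies in a cell and is therefore a vertex.
No two edges cross, because their cells would overlap near the crossing.
For the same reason no edge meets the interior of a cell.
So the faces are the interiors of the cells, and each is bounded by a cycle.
\end{proof}

We shall build the cells by merging triangles, as is done in~\cite{BT97,PSW}.
The triangles are obtained by removing vertices of the convex hull one at a time.
Doing this in order around the hull and grouping consecutive triangles is essentially the spiral construction of Bose and Toussaint~\cite{BT97}.
The difficulty is that a long run of triangles may wind around the remaining points and touch itself.
We avoid this by growing two cells side by side once one of them has surrounded the remaining points.
The outer face is treated as one more cell of prescribed size.
We stop removing vertices when a cell that has not yet been started needs all the remaining points, and then complete all the cells in one step.

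A \emph{fan} is a sequence $(v;c_0,\dots,c_g)$ of distinct points of $P$, with $g\geq 1$, such that the triangles $\Delta_s:=\conv\{v,c_{s-1},c_s\}$, for $1\leq s\leq g$, are cells and no two of them overlap.
Any run of consecutive triangles of a fan, read in either direction, again forms a fan.

\begin{lemma}\label{lem:glue}
Let $F$ be the union of the triangles of a fan $(v;c_0,\dots,c_g)$.
\begin{enumerate}
\item[(i)] Let $R$ be a cell that does not overlap $F$, has $vc_0$ as an edge, and contains none of $c_1,\dots,c_g$.
Then $R\cup F$ is a cell of size $|V(R)|+g$.
Its boundary is obtained from that of $R$ by replacing the edge $c_0v$ with the path $c_0c_1\dots c_gv$.
\item[(ii)] $F$ is a cell of size $g+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices by induction to treat $g=1$.
Suppose that an edge of $R$ meets one of the open segments $c_0c_1$ and $c_1v$.
Since $c_1\notin R$ and $P$ is in general position, the edge crosses that segment.
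It then enters the interior of $\Delta_1$, so $R$ overlaps $\Delta_1$, a contradiction.
Hence replacing $c_0v$ with $c_0c_1v$ gives a simple polygon.
As $R$ and $\Delta_1$ lie on opposite sides of their common edge, this polygon bounds $R\cup\Delta_1$.
The interior of the union consists of the two interiors and the open segment $c_0v$, so it contains no point of $P$.

Part (ii) is clear for $g=1$.
Otherwise apply (i) to the cell $\Delta_1$ and the fan $(v;c_1,\dots,c_g)$.
\end{proof}

The next lemma records the familiar effect of removing a vertex of the convex hull (see Figure~\ref{fig:fans}, left).

\begin{lemma}\label{lem:peel}
Let $Q\subseteq P$ satisfy $|Q|\geq 4$ and $P\cap\conv(Q)=Q$.
Let $u,v,w$ be consecutive vertices of $H(Q)$, and let $Q':=Q\setminus\{v\}$.
Then there is a fan $(v;c_0,\dots,c_g)$ with $c_0=u$ and $c_g=w$ such that:
\begin{enumerate}
\item[(i)] $c_1,\dots,c_{g-1}$ are interior points of $Q$, and $H(Q')$ is obtained from $H(Q)$ by replacing the path $uvw$ with $c_0\dots c_g$;
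\item[(ii)] $\conv(Q')$ and the triangles $\Delta_1,\dots,\Delta_g$ tile $\conv(Q)$, and $\Delta_s\cap\conv(Q')$ is the edge $c_{s-1}c_s$;
\item[(iii)] $\tau(Q')=\tau(Q)-g$, and in particular $g\leq\tau(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two tangents from $v$ to $\conv(Q')$ touch it at $u$ and $w$.
Let $c_0\dots c_g$ be the path in $H(Q')$ from $u$ to $w$ that is visible from $v$.
Its inner vertices lie inside the triangle $uvw$.
The set $\conv(Q)$ is the union of $\conv(Q')$ and the segments from $v$ to the points of this path, and each such segment meets $\conv(Q')$ only at its end.
This gives (i) and (ii).
By (i) we have $i(Q')=i(Q)-(g-1)$, which gives (iii).
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.15,font=\small]
\begin{scope}
\filldraw[fill=black!12] (-2,2.2)--(-0.9,1.5)--(0.1,1.3)--(1,1.55)--(2,2.3)--(1.2,3.6)--(-1.1,3.5)--cycle;
\foreach \x/\y in {-2/2.2,-0.9/1.5,0.1/1.3,1/1.55,2/2.3} \draw (0,0)--(\x,\y);
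\foreach \x/\y in {0/0,-2/2.2,-0.9/1.5,0.1/1.3,1/1.55,2/2.3,1.2/3.6,-1.1/3.5,-0.3/2.5,0.7/2.8} \fill (\x,\y) circle (1.4pt);
\node[below] at (0,0) {$v$};
\node[left] at (-2,2.2) {$u$};
\node[right] at (2,2.3) {$w$};
\node[above] at (-0.85,1.5) {$c_1$};
\node[above] at (0.1,1.3) {$c_2$};
\node[above] at (0.95,1.55) {$c_3$};
\end{scope}
\begin{scope}[xshift=6cm]
\filldraw[fill=black!12] (0,0)--(0.7,2.8)--(0.1,1.3)--(-0.3,2.5)--(-0.9,1.5)--(-2,2.2)--(-1.1,3.5)--(1.2,3.6)--(2,2.3)--(1,1.55)--cycle;
\foreach \x/\y in {-2/2.2,-0.9/1.5,-0.3/2.5,0.1/1.3,2/2.3} \draw (0,0)--(\x,\y);
\foreach \x/\y in {0/0,-2/2.2,-0.9/1.5,0.1/1.3,1/1.55,2/2.3,1.2/3.6,-1.1/3.5,-0.3/2.5,0.7/2.8} \fill (\x,\y) circle (1.4pt);
\node[below] at (0,0) {$v$};
\node[left] at (-2,2.2) {$u$};
\node[right] at (2,2.3) {$w$};
\node[above] at (-1,1.58) {$z_1$};
\node[above] at (0.7,2.8) {$z_{p-1}$};
\node[above] at (0.95,1.58) {$z_p$};
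\end{scope}
\end{tikzpicture}
\caption{Left: the fan of Lemma~\ref{lem:peel}, with $\conv(Q')$ shaded.
Right: the final step in Case~1 of the proof. The shaded cell has every point of $Q$ as a vertex, and the white triangles complete the other cells.}
\label{fig:fans}
\end{figure}

\section{Proof}

By Propositions~\ref{prop:necessary} and~\ref{prop:tiling}, Theorem~\ref{thm:main} reduces to the following statement.

\begin{theorem}\label{thm:cells}
If $k_1,\dots,k_f\geq 3$ satisfy \eqref{eq:cond}, then the plane can be tiled by an unbounded cell $R_0$ and cells $R_1,\dots,R_f$ of sizes $k_1,\dots,k_f$.
\end{theorem}

\begin{proof}
Write $\sum_{\ell=1}^f(k_\ell-2)=n-2+j$, so that $0\leq j\leq i(P)$, and put $k_0:=n-j$.
This will be the size of $R_0$.

A \emph{partial tiling} consists of a set $Q\subseteq P$, with $|Q|\geq 3$ and $P\cap\conv(Q)=Q$, and regions $R_0,\dots,R_f$ such that
\begin{itemize}
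\item $R_0$ is an unbounded cell, and each of $R_1,\dots,R_f$ is either a cell or the empty set;
\item $\conv(Q)$ and the non-empty regions $R_\ell$ tile the plane;
\item $|V(R_\ell)|\leq k_\ell$ for $0\leq\ell\leq f$.
\end{itemize}
Since $R_\ell$ does not overlap $\conv(Q)$, it contains no interior point of $Q$, and any edge of $H(Q)$ contained in $R_\ell$ is an edge of $R_\ell$.

An index $\ell\in\{0,\dots,f\}$ is \emph{waiting} if $R_\ell=\emptyset$, \emph{finished} if $|V(R_\ell)|=k_\ell$, and \emph{active} otherwise.
Its \emph{trace} is the set $R_\ell\cap\conv(Q)$.
Its \emph{deficit} is the number of triangles it still has to receive, namely
\[
d_\ell:=\begin{cases}k_\ell-2&\text{if $\ell$ is waiting,}\\ k_\ell-|V(R_\ell)|&\text{otherwise.}\end{cases}
\]
A partial tiling is \emph{good} if it has the following three properties.
\begin{enumerate}
\item[(1)] $d_0+\dots+d_f=\tau(Q)$.
\item[(2)] $|V(R_\ell)\cup Q|\geq k_\ell$ for every index $\ell$.
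\item[(3)] At least one of the following holds.
\begin{enumerate}
\item[(3a)] At most one index is active. If there is one, its trace is a path in $H(Q)$ with at least one edge.
\item[(3b)] There are an active index $a$ and an edge $e$ of $H(Q)$ such that $R_a$ contains every edge of $H(Q)$ other than $e$. There is at most one further active index $b$. If there is one, its trace is $e$.
\end{enumerate}
\end{enumerate}

To obtain a good partial tiling, take $Q=P$, let $R_0$ be the closure of the complement of $\conv(P)$, and let the other regions be empty.
Then $R_0$ has size $n-i(P)\leq k_0$ and $d_0=i(P)-j$, which gives~(1).
Property~(2) holds because every $k_\ell$ is at most $n$.
If the index $0$ is finished then (3a) holds, and otherwise (3b) holds with $a=0$ and any $e$.

We prove by induction on $|Q|$ that every good partial tiling can be \emph{completed}, that is, its regions can be enlarged to cells of sizes $k_0,\dots,k_f$ that tile the plane.
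So fix a good partial tiling, and choose consecutive vertices $u,v,w$ of $H(Q)$ as follows.

If (3b) holds, choose them so that $e=vw$.
Then $uv$ is an edge of $R_a$, and $vw$ is an edge of $R_b$ if $b$ exists.
Moreover $R_a$ contains every vertex of $H(Q)$, so (2) gives
\begin{equation}\label{eq:surround}
d_a\leq |Q\setminus R_a|=i(Q). \tag{$\dagger$}
\end{equation}
If (3b) fails and some index is active, call that index $a$.
By (3a) its trace is a path.
Let $v$ be an end of this path and let $u$ be the neighbour of $v$ on it.
Then $uv$ is an edge of $R_a$.
Also $w\notin R_a$, for otherwise the path would contain every edge of $H(Q)$ except $vw$, and (3b) would hold.
If no index is active, choose $u,v,w$ arbitrarily.
In all cases, $v$ lies in $R_\ell$ for every active index $\ell$.

To \emph{deal} a sequence of triangles to a list of indices, we give the first index as many triangles from the front of the sequence as its deficit, then do the same for the second index, and so on until the triangles run out.
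The triangles given to $\ell$ are added to $R_\ell$.
We will only deal consecutive triangles of a fan in $\conv(Q)$.
A waiting index that receives $s\geq 1$ of them gets a cell of size $s+2$, by Lemma~\ref{lem:glue}(ii).
For an active index we will check the hypotheses of Lemma~\ref{lem:glue}(i).
Either way, each triangle lowers the deficit of its recipient by one, and every recipient except possibly the last becomes finished.

By (2), every waiting index $\ell$ has $k_\ell\leq |Q|$.
There are two cases.

\medskip
\emph{Case 1: Some waiting index $t$ has $k_t=|Q|$.}
\medskip

\noindent
Here we complete the tiling directly (see Figure~\ref{fig:fans}, right).
Let $m:=i(Q)$.
Since $d_t=|Q|-2$, the deficits of the indices other than $t$ sum to $m$, by (1).

Let $z_0=u,z_1,\dots,z_m,z_{m+1}=w$ be the points $u$, $w$ and the interior points of $Q$, listed in angular order about $v$.
For $1\leq s\leq m+1$, the triangle $\Delta_s:=\conv\{v,z_{s-1},z_s\}$ lies in $\conv(Q)$.
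Apart from its corners it contains no vertex of $H(Q)$, since these are extreme points, and no interior point of $Q$, by the choice of order.
The triangles occupy consecutive sectors at $v$, so $(v;z_0,\dots,z_{m+1})$ is a fan.

Put $p:=m+1-d_b$ if $b$ exists, and $p:=m+1$ otherwise.
Then $1\leq p\leq m+1$.
Deal $\Delta_1,\dots,\Delta_{p-1}$ to $a$, if it exists, followed by the waiting indices other than $t$.
If $b$ exists, give it $\Delta_{m+1},\Delta_m,\dots,\Delta_{p+1}$.
The triangles for $a$ are attached along $vu$ and those for $b$ along $vw$.
All their other vertices are interior points of $Q$, so Lemma~\ref{lem:glue}(i) applies to both.
Exactly $m$ triangles have been given out, so every index other than $t$ is now finished.

To describe the uncovered region, let $E$ be the closure of the complement of $\conv(Q)$.
This is a cell with respect to the point set $Q$.
Apply Lemma~\ref{lem:glue}(i), with $Q$ in place of $P$, to add first $\Delta_1,\dots,\Delta_{p-1}$ and then $\Delta_{m+1},\dots,\Delta_{p+1}$ to $E$, skipping an empty sequence.
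This is allowed because the new vertices are $z_1,\dots,z_{p-1}$ the first time and $z_m,\dots,z_p$ the second time.
So the uncovered region is the inside of the simple polygon obtained from $H(Q)$ by replacing the path $uvw$ with
\[
u\,z_1\dots z_{p-1}\,v\,z_p\dots z_m\,w.
\]
This polygon lies in $\conv(Q)$ and has vertex set $Q=P\cap\conv(Q)$.
Hence it bounds a cell of size $|Q|=k_t$, which we take as $R_t$.

\medskip
\emph{Case 2: Every waiting index $\ell$ has $k_\ell\leq|Q|-1$.}
\medskip

\noindent
If $|Q|=3$ then no index is waiting and $\tau(Q)=1$.
So there is exactly one active index $a$, and $d_a=1$.
Since $i(Q)=0$, inequality~\eqref{eq:surround} shows that (3b) fails.
Thus $uv$ is an edge of $R_a$ and $w\notin R_a$.
By Lemma~\ref{lem:glue}(i), adding the triangle $\conv(Q)$ to $R_a$ completes the tiling.

Now let $|Q|\geq 4$ and $Q':=Q\setminus\{v\}$, and note that $P\cap\conv(Q')=Q'$.
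Let $(v;c_0,\dots,c_g)$ be the fan of Lemma~\ref{lem:peel}, with triangles $\Delta_1,\dots,\Delta_g$.
We will give out all of these triangles so as to obtain a partial tiling with $Q'$ in place of $Q$.
Property~(3) is checked in each subcase, and (1) and (2) are checked afterwards.
To find the new traces we use Lemma~\ref{lem:peel}(ii), and the fact that the edges $uv$ and $vw$ meet $\conv(Q')$ only in $u$ and $w$ respectively.

\medskip
\noindent\emph{Case 2(a):} Suppose that (3b) fails.
Deal $\Delta_1,\dots,\Delta_g$ to $a$, if it exists, followed by the waiting indices.
Their deficits sum to $\tau(Q)\geq g$, so all the triangles are given out.
Lemma~\ref{lem:glue}(i) applies to $R_a$, because $vc_0$ is one of its edges, $c_1,\dots,c_{g-1}$ are interior points of $Q$, and $c_g=w\notin R_a$.

Afterwards, only the recipient of $\Delta_g$ can be active.
If it was waiting, then its new trace is $c_s\dots c_g$ for some $s<g$.
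If it is $a$, then it has received all the triangles, and its new trace is obtained from the old one by replacing the end edge $uv$ with $c_0\dots c_g$.
This is a path, because the old trace contains none of $c_1,\dots,c_g$.
So the new partial tiling satisfies (3a).

\medskip
\noindent\emph{Case 2(b):} Suppose that (3b) holds.
Let $x:=\min\{d_a,g-1\}$ and give $\Delta_1,\dots,\Delta_x$ to $a$.
If $x\geq1$ then Lemma~\ref{lem:glue}(i) applies, because $vc_0$ is an edge of $R_a$ and $c_1,\dots,c_x$ are interior points of $Q$.

Deal the remaining $g-x\geq 1$ triangles, in the reverse order $\Delta_g,\dots,\Delta_{x+1}$, to $b$, if it exists, followed by the waiting indices.
The deficits of these indices sum to $\tau(Q)-d_a$, and we claim that this is at least $g-x$.
If $x=d_a$, this follows from $\tau(Q)\geq g$.
If $x=g-1$, it follows from~\eqref{eq:surround}, which gives $\tau(Q)-d_a\geq|Q|-2\geq 1$.
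So all the triangles are given out.
Lemma~\ref{lem:glue}(i) applies to $R_b$, because the trace of $b$ is the edge $vc_g$, which contains none of $c_0,\dots,c_{g-1}$.

If $x=d_a$ then $a$ is now finished, and only the recipient of $\Delta_{x+1}$ can be active.
Its new trace is $c_x\dots c_s$ for some $s>x$, where $s=g$ if the recipient is $b$.
So the new partial tiling satisfies (3a).

Otherwise $x=g-1<d_a$.
Then $a$ is still active, and its cell now contains every edge of $H(Q')$ other than $e':=c_{g-1}c_g$.
The only other index that can be active is the recipient of $\Delta_g$.
It has received just this one triangle, so its new trace is $e'$.
Thus the new partial tiling satisfies (3b).

\medskip
In both subcases the total deficit has dropped by $g$, so (1) is preserved, by Lemma~\ref{lem:peel}(iii).
For (2), consider an index $\ell$.
If $\ell$ was already finished, there is nothing to prove.
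If $\ell$ was active or has just received a triangle, then its new cell contains $v$, so the set $V(R_\ell)\cup Q$ has lost no point.
If $\ell$ is still waiting, then $k_\ell\leq|Q|-1=|Q'|$ by the assumption of Case~2.
Hence the new partial tiling is good, and it can be completed by induction.
This proves Theorem~\ref{thm:cells}, and with it Theorems~\ref{thm:kang} and~\ref{thm:main}.
\end{proof}

\section{Remarks}

Theorem~\ref{thm:main} is false without general position, even if all sizes are equal and faces may have straight angles.
Let $P$ consist of $u=(-1,0)$, $w=(1,0)$ and $x_s=(0,s)$ for $1\leq s\leq 11$.
Then $n=13$ and $i=10$, so the list $9,9,9$ satisfies~\eqref{eq:cond}.
The segments that join two points of $P$ and pass through no third one form a triangulation.
Give level $0$ to its triangle $uwx_1$, and level $s$ to its triangles $ux_sx_{s+1}$ and $wx_sx_{s+1}$, for $1\leq s\leq 10$.
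An internal face of size $9$ in a $2$-connected plane graph on $P$ is a union of seven of these triangles, whose levels form an interval.
Its triangles at $u$ are consecutive, and so are its triangles at $w$.
Hence there is at most one level at which the face contains two triangles, since otherwise it would contain all four triangles around some $x_s$.
So the face meets at least six consecutive levels, and these include level $5$.
As level $5$ has only two triangles, there cannot be three such faces.
We leave open whether Theorem~\ref{thm:kang}, in which the number of faces is free, extends to all point sets not contained in a line.

\medskip

For $n\geq 2k^2$, Payne, Schmidt and Wood~\cite{PSW} construct a $k$-angulation in $O(kn+n\log n)$ time.
Our proof gives a running time that does not depend on the face sizes.

\begin{theorem}\label{thm:algo}
Given a set $P$ of $n\geq 3$ points in general position and integers $k_1,\dots,k_f\geq 3$, one can decide in $O(n\log n)$ time whether $P$ admits a $2$-connected plane graph with these internal face sizes, and construct one if it does.
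The same bound holds for finding a $k$-angulation when only $P$ and $k$ are given.
\end{theorem}

\begin{proof}
Reject the input if $f>2n$.
Otherwise compute the convex hull and test~\eqref{eq:cond}.
For a $k$-angulation, use $f=\lceil (n-2)/(k-2)\rceil$ copies of $k$.

If~\eqref{eq:cond} holds, follow the proof of Theorem~\ref{thm:cells}.
Store $Q$ in the data structure of Brodal and Jacob~\cite{BrodalJacob}, which supports insertions and deletions in $O(\log n)$ amortised time and finds the neighbours of a point on the convex hull in $O(\log n)$ time.
Keep the waiting indices sorted by size, so that Case~1 can be recognised in constant time.
Also record the active indices, together with the end edges of the path in (3a) or the edge $e$ in (3b).
A constant number of hull queries then decides whether (3b) holds and finds $u,v,w$.

A step of Case~2 uses one deletion and $O(g)$ hull queries.
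The values of $g$ over all steps sum to at most $\tau(P)\leq 2n-5$.
Case~1 occurs at most once and needs one angular sort.
The result is a tiling of the plane by the outside of $\conv(P)$, some triangles and at most one further polygon.
It has $O(n)$ edges, and each piece is labelled with an index.
By sorting the edges we find and discard those that have the same label on both sides.
The remaining edges form the required graph, and the total time is $O(n\log n)$.
\end{proof}

\end{document}
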